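\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\wt}{wt}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\dg}{\deg^{*}}

\title{Optimal Detection of Dominating Patterns\\ Without Assuming $\omega=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dominating $P$-pattern in a graph with $n$ vertices and $m$ edges is a dominating set that induces a copy of the fixed graph $P$. Dransfeld, K\"unnemann and Redzic (ESA 2025) found a parameter $\rho(P)$ such that, under the $k$-Orthogonal Vectors Hypothesis, detecting such a set takes time $t_P(n,m)^{1-o(1)}$, where
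\[ t_P(n,m)=n^{\rho(P)}m^{(|V(P)|-\rho(P))/2}. \]
They match this bound for all patterns except the triangle if the matrix multiplication exponent $\omega$ equals $2$. Without this assumption, their theorem requires $16$ vertices.

We remove the assumption for \emph{every} pattern with at least six vertices, and also for $K_5$ and all five-vertex patterns with $\rho(P)\ge0$. Our algorithm is deterministic and lists all solutions in time $t_P(n,m)^{1+o(1)}$. It combines recent bounds for rectangular matrix multiplication with a way of splitting the pattern that depends on the degrees of the solution vertices.

For the triangle, we improve both of their algorithms. We also show that this pattern is a true exception for counting and listing, whatever the value of $\omega$: counting dominating triangles in time $t_{K_3}(n,m)^{1+o(1)}$ would solve Triangle Detection in time $m^{5/4+o(1)}$.
\end{abstract}

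\section{Introduction}

A set of vertices \emph{dominates} a graph $G$ if every vertex outside the set has a neighbor in it. Many variants of domination also prescribe the graph that the set induces, for instance a clique, an independent set, a matching or a cycle. The \emph{Dominating $P$-Pattern} problem covers all of them: for a fixed graph $P$ on $k$ vertices, decide whether a given graph $G$ with $n$ vertices and $m$ edges has a dominating set inducing a copy of $P$. Its fine-grained complexity has been studied in three stages.
\begin{itemize}
\item \emph{No prescribed pattern.} Eisenbrand and Grandoni~\cite{EG} solve $k$-Dominating Set in time $n^{k+o(1)}$ for large $k$, which is conditionally optimal~\cite{PW}. Fischer, K\"unnemann and Redzic~\cite{FKR} refine both bounds to $mn^{k-2\pm o(1)}$, for large $k$ or if $\omega=2$.
\item \emph{Selected patterns.} K\"unnemann and Redzic~\cite{KR} show that cliques, independent sets and matchings gain much more from sparsity.
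\item \emph{All patterns.} Dransfeld, K\"unnemann and Redzic~\cite{DKR} prove a conditional lower bound for every $P$, and match it for $P\ne K_3$ if $\omega=2$. Their upper bound without this assumption is stated for $k\ge16$. For patterns with isolated vertices, the algorithms they give are randomized and carry an additional factor $m^{(\omega-2)/2}$ for every $k$.
\end{itemize}
This leaves two questions. \emph{How much of the classification holds independently of the value of $\omega$? And is the triangle really different from the other patterns?}

Matrix multiplication has since become faster. It is now known that $\omega\le9/4$~\cite{OpenAI}, and that an $N\times\sqrt N$ matrix can be multiplied with a $\sqrt N\times N$ matrix in time $N^{2+o(1)}$~\cite{Uzn,ABZ,Li}. We use these bounds, but substituting them into the earlier algorithms is not enough. Those algorithms compute products of inner dimension $n$, for which the new bounds are free of overhead only if the output has at least $n^4$ entries. For dominating cliques in graphs with $m=\Theta(n)$, this requires $k\ge9$. For patterns with isolated vertices, an overhead of $m^{1/8}$ remains at every size.

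\paragraph*{Our results}
We recall the parameter of~\cite{DKR} in an equivalent form.

\begin{definition}\label{def:rho}
Let $P$ be a graph on $k$ vertices. Let $\rho(P)$ be the maximum of $-1$ and all values $|S|-|N(S)|$, where $S$ ranges over the nonempty independent sets of $P$ that contain no isolated vertex. Put
\[ t_P(n,m):=n^{\rho(P)}\,m^{(k-\rho(P))/2}. \]
\end{definition}

\begin{theorem}[Upper Bound]\label{thm:main}
Suppose that $P$ has at least six vertices, or that $P$ has five vertices and $\rho(P)\ge0$, or that $P=K_5$. Then a deterministic algorithm lists all dominating $P$-patterns in time $t_P(n,m)^{1+o(1)}$.
\end{theorem}

The theorem is unconditional, covers all densities and allows isolated vertices in $P$. By the lower bound of~\cite{DKR}, the running time is optimal under the $k$-Orthogonal Vectors Hypothesis, already for detection. For the remaining patterns, the same framework derandomizes the classification for $\omega=2$ and leaves a small overhead otherwise.

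\begin{theorem}[Small Patterns]\label{thm:small}
Let $P\ne K_3$ have $k\ge3$ vertices. A deterministic algorithm lists all dominating $P$-patterns in time $t_P(n,m)\cdot m^{(\omega-2)/2+o(1)}$. If $k=5$, or if $k=4$ and $\rho(P)\ge0$, this is also possible in time $t_P(n,m)\cdot m^{1/16+o(1)}$.
\end{theorem}

For the triangle we have $t_{K_3}(n,m)=m^2/n$. The algorithms of~\cite{DKR} take deterministic time $m^{1+2\omega/(\omega+1)+o(1)}/n$ and randomized time $m^{(\omega+1)/2+o(1)}$. The next bound is never worse than either of these, and is polynomially better than both whenever $m=\Theta(n^c)$ with $1<c<2$.

\begin{theorem}\label{thm:triangle}
A deterministic algorithm lists all dominating triangles in time $m^{4/3+o(1)}(m/n)^{\omega-5/3}$. If $\omega=2$, this is $m^{5/3+o(1)}/n^{1/3}$.
\end{theorem}

If $m=\Theta(n)$, then $t_{K_3}(n,m)$ is linear. We show that a counting or listing algorithm is unlikely to reach this bound.

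\begin{theorem}[Conditional Lower Bound]\label{thm:lower}
Suppose that the dominating triangles of a graph with $n$ vertices and at most $2n$ edges can be counted in time $\bigO(n^c)$, where $c\ge1$. Then Triangle Detection in $m$-edge graphs has a randomized $\tO(m^{c+1/4})$-time algorithm. In particular, $c\ge13/12$ under the Sparse Triangle Hypothesis.
\end{theorem}

Thus, if $\omega=2$ and this hypothesis holds, $K_3$ is the \emph{only} pattern on at least three vertices whose dominating copies cannot be listed in time $t_P(n,m)^{1+o(1)}$.

Two gaps remain. First, Theorem~\ref{thm:lower} does not apply to the detection of a single dominating triangle. Second, we do not remove the overhead for all small patterns; the five-cycle is an open example. However, the threshold of six vertices cannot be lowered to four without solving $3$-Dominating Set in time $n^{3+o(1)}$ (Proposition~\ref{prop:barrier}), which to our knowledge is open.

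\paragraph*{Technical Outline and Overview}
In Section~\ref{sec:alg}, we first guess the degree of every solution vertex up to a factor of two. We then fix some of the solution vertices and distribute the others over the rows and columns of a matrix product. As in the Bloom filter approach of~\cite{FKR}, the inner dimension can be reduced to the largest degree on the column side. We choose the split so that this degree is at most $\sqrt m$, or is paid for by the small number of vertices having it. Two pattern vertices on each side then suffice to multiply without overhead.

Isolated vertices of $P$ are the main difficulty. Such a vertex has few candidates only after the solution vertices of large degree are known, and fixing all of those may leave too small a product. One configuration, two edges and an isolated vertex, needs a different idea. We group the candidates for the isolated vertex into buckets and sum over each bucket \emph{inside} the matrix product. This increases the inner dimension but decreases the number of products. In the exponent, the loss is quadratic and the gain is linear.

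In Section~\ref{sec:lower}, we hash the neighborhoods of a Triangle Detection instance into small universes. Comparing two counts of dominating triangles then separates common neighbors from accidental collisions. Section~\ref{sec:sets} extends the upper bound to sets of patterns.

\section{Preliminaries}\label{sec:prelim}
The pattern $P$ has a constant number $k\ge3$ of vertices. The host graph $G=(V,E)$ has $n$ vertices and at most $m$ edges, where $n\le m\le n^2$ and $m$ is sufficiently large. The assumption $m\ge n$ costs only a constant factor, as a graph with more than $k$ isolated vertices has no solution. The notation $\tO$ hides factors polylogarithmic in $m$, including the cost of adjacency tests and of deterministic dictionaries.

We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods, and $\dg(v):=|N[v]|$. Note that $\sum_v\dg(v)=\bigO(m)$. For $T\subseteq V$, let
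\[ U(T):=V\setminus N[T] \]
be the set of vertices not dominated by $T$. Throughout, $s=\Theta(\sqrt m)$ is the largest power of two smaller than $\sqrt m/k$. A vertex $v$ is \emph{high} if $\dg(v)>s$, and \emph{low} otherwise. There are $\bigO(s)$ high vertices. Every dominating set of size $k$ contains a vertex with $\dg(v)\ge n/k$ (cf.~\cite{FKR}). Such a vertex is high, and there are only $\bigO(m/n)$ of them.

Let $\MM(a,d,b)$ be the time to compute the integer product of an $a\times d$ and a $d\times b$ matrix with entries in $\{0,1\}$. Let $\omega(x,y,z)$ be the exponent for dimensions $N^x,N^y,N^z$. This function is symmetric, monotone, homogeneous and convex, and it is at least $x+y$; see~\cite{LR}. We use the following bounds, which hold over $\mathbb Q$.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{Uzn}; see also~\cite{ABZ,Li}}]\label{thm:mm}
\leavevmode
\begin{enumerate}
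\item If $x,y,z>0$ and $1/x+1/z\le1/y$, then $\omega(x,y,z)=x+z$.
\item If $y\ge1/2$, then $\omega(1,y,1)\le1+y+1/(4y)$.
\end{enumerate}
\end{theorem}

As usual, time $T\cdot m^{o(1)}$ means that for every $\varepsilon>0$ there is an algorithm with time $\bigO(Tm^\varepsilon)$. For fixed $\varepsilon$, we round the exponents of all matrix dimensions to a finite grid. Finitely many recursive bilinear algorithms then suffice, and they operate on numbers of $\bigO(\log m)$ bits.

\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item Let $1\le q\le s$ and $a_0,b_0\ge q^2$. If $a=\bigO(a_0)$, $b=\bigO(b_0)$, $d=\bigO(q^2)$ and $abd=\bigO(a_0b_0q)$, then $\MM(a,d,b)\le a_0b_0\,m^{o(1)}$.
\item If $ab$, $ad$ and $bd$ are all $\bigO(m)$, then $\MM(a,d,b)\le m^{\omega/2+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, cut the product into $\bigO(a_0b_0/q^4)$ products with $a'=\lceil aq^2/a_0\rceil$ rows and $b'=\lceil bq^2/b_0\rceil$ columns. All three dimensions are now $\bigO(q^2)$. If $a'=1$ or $b'=1$, the naive algorithm takes time $\bigO(q^4)$. Otherwise $a'db'=\bigO(q^5)$. After padding, and up to constant factors, the dimensions are $q^x,q^y,q^z$ with $x,y,z\le2$ and $x+y+z=5$. Such a triple is a convex combination of the permutations of $(2,1,2)$. Hence $\omega(x,y,z)\le\omega(2,1,2)=4$.

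For the second statement, let $c=\min\{a,b,d\}=\bigO(\sqrt m)$, and cut the product into $\bigO(m/c^2)$ products of $c\times c$ matrices.
\end{proof}

\subsection{Hardness Assumptions}
Our algorithms use no hypothesis. The $k$-Orthogonal Vectors Hypothesis ($k$-OVH) concerns $k$ sets of $N$ vectors in $\{0,1\}^d$. It states that for no $\varepsilon>0$ can one decide in time $N^{k-\varepsilon}\operatorname{poly}(d)$ whether some choice of one vector per set has coordinatewise product zero.

\begin{theorem}[\cite{DKR}]\label{thm:dkr}
Under $k$-OVH, Dominating $P$-Pattern cannot be solved in time $\bigO(t_P(n,m)^{1-\varepsilon})$ for any $\varepsilon>0$.
\end{theorem}

The algorithm of Alon, Yuster and Zwick~\cite{AYZ} detects a triangle in time $m^{2\omega/(\omega+1)+o(1)}$. Its exponent is at least $4/3$ for every possible value of $\omega$, which motivates our second hypothesis (cf.~\cite{AV}).

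\begin{hypothesis}[Sparse Triangle Hypothesis]
For no $\varepsilon>0$ does a randomized algorithm decide in time $\bigO(m^{4/3-\varepsilon})$ whether an $m$-edge graph contains a triangle.
\end{hypothesis}

\section{Algorithm for Dominating Patterns}\label{sec:alg}
This section proves Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:triangle}. We begin with a deterministic dominance check whose inner dimension depends on degrees rather than on $n$. A randomized version of Lemma~\ref{lem:contain} is due to~\cite{FKR}. The deterministic version is essentially Indyk's data-dependent superimposed coding~\cite{Indyk}. We include a proof, as we need the following step again later.

\begin{lemma}\label{lem:isolate}
Let $Z_1,\dots,Z_b$, with $b\le m^{\bigO(1)}$, be sets of at most $d$ strings of $\bigO(\log m)$ bits. In deterministic time $\tO(bd)$ we can compute $\bigO(\log m)$ maps $g\colon\bigcup_iZ_i\to\{1,\dots,4d\}$ such that for all $i$ and $z\in Z_i$, one of the maps satisfies $g(z)\notin g(Z_i\setminus\{z\})$.
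\end{lemma}
\begin{proof}
Call a pair $(i,z)$ with $z\in Z_i$ \emph{open} if no map constructed so far works for it. It suffices to construct one map that works for half of the open pairs. A \emph{conflict} is a triple $(i,z,z')$ with $(i,z)$ open and $z'\in Z_i\setminus\{z\}$. There are at most $d$ conflicts per open pair.

We choose the values of $g$ bit by bit, in $\lceil\log_2(2d)\rceil$ rounds. A conflict \emph{survives} as long as $z$ and $z'$ have received the same bits. In each round we process the strings in order. A surviving conflict is decided when the later of its two strings receives its new bit, and it survives for exactly one of the two values. We choose the value for which at most half of the conflicts decided in this step survive. Each round thus halves the number of conflicts, so at the end at most half of the open pairs still have one.

To make the choices, we maintain two counters for each $i$ and each bit sequence that occurs: the number of processed strings of $Z_i$ with this sequence, and the number of those that form an open pair with $i$. Processing $z$ then takes $\bigO(1)$ dictionary operations for each $i$ with $z\in Z_i$.
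\end{proof}

\begin{lemma}\label{lem:contain}
Given sets $U_1,\dots,U_a,W_1,\dots,W_b\subseteq V$ of size at most $d$, with $a,b\le m^{\bigO(1)}$, we can find all pairs $(i,j)$ with $U_i\subseteq W_j$ in deterministic time $\tO(\MM(a,d,b))$.
\end{lemma}
\begin{proof}
Empty sets are handled directly. Identify vertices with bit strings of equal length, and let $\pre(W)$ be the set of all prefixes of strings in $W$, including the empty prefix. Let $Z_j$ consist of the strings in $\pre(W_j)$ and their one-bit extensions. Apply Lemma~\ref{lem:isolate} to the sets $Z_j$, and let the resulting maps take the value $1$ on all other strings.

If $U_i\subseteq W_j$, then $g(\pre(U_i))\subseteq g(\pre(W_j))$ for every map $g$. Otherwise, take $v\in U_i\setminus W_j$, and let $z$ be its shortest prefix outside $\pre(W_j)$. Then $z\in Z_j$, so some map has $g(z)\notin g(\pre(W_j))$. It therefore suffices to compute all numbers $|g(\pre(U_i))\setminus g(\pre(W_j))|$. For each $g$, this is one matrix product of inner dimension $\tO(d)$.
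\end{proof}

We also need to find small undominated sets without scanning all of $V$.

\begin{lemma}\label{lem:residual}
After preprocessing in time $\tO(t_P(n,m))$, we can answer the following query. Given a set $T$ of at most $k-1$ vertices and a number $d\ge1$, output $U(T)$ if $|U(T)|\le d$, and reject otherwise. The query time is $\tO(d+\ell)$, where $\ell$ is the sum of $\dg(v)$ over the low vertices $v\in T$.
\end{lemma}
\begin{proof}
Call a sequence $v_1,\dots,v_i$ of high vertices, with $0\le i\le k-1$, \emph{admissible} if
\[ |U(\{v_1,\dots,v_{j-1}\})|\le k\dg(v_j)\qquad\text{for all }j\le i. \]
We store the undominated set of every admissible sequence, together with its size. An admissible extension by $v$ is computed in time $\tO(\dg(v))$ by filtering the stored set. All extensions of one sequence thus cost $\tO(m)$. Since $\dg(v_1)\ge n/k$, there are $\bigO((m/n)s^{k-3})$ sequences to extend. The total time is $\tO(m^{(k+1)/2}/n)$, which is $\tO(t_P(n,m))$ because $\rho(P)\ge-1$ and $n\ge\sqrt m$.

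For a query, let $T'$ be the sequence of all $v\in T$ with $\dg(v)>\max\{d,s\}$, in order of nonincreasing degree. Suppose that $|U(T)|\le d$. The vertices preceding an entry $v$ of $T'$ then leave at most $d+(k-1)\dg(v)$ vertices undominated, so $T'$ is admissible. Moreover $|U(T')|\le kd+\ell$. We reject if one of these two conditions fails. Otherwise we obtain $U(T)$ by filtering $U(T')$.
\end{proof}

\paragraph*{Profiles and tasks}
A \emph{profile} specifies a power of two $d_p<2n$ for every $p\in V(P)$, such that $\max_pd_p\ge n/k$. Let
\[ V_p:=\{v\in V: d_p/2<\dg(v)\le d_p\},\qquad\text{so that }|V_p|=\bigO(m/d_p). \]
We call $p$ \emph{high} if $d_p>s$ and \emph{low} otherwise, which agrees with the type of the vertices in $V_p$. An \emph{assignment} of a set $A\subseteq V(P)$ maps each $p\in A$ to a vertex of $V_p$. A \emph{solution} is an assignment $\varphi$ of $V(P)$ that is an isomorphism onto a dominating induced subgraph. Every dominating $P$-pattern is the image of a solution for one of the $\tO(1)$ profiles, and duplicates can be removed by sorting. From now on we fix a profile.

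A \emph{task} consists of a partition $V(P)=F\cup A\cup B$ with $B\ne\emptyset$, one assignment of $F$, a list of assignments of $A$, and a list of assignments of $B$. Solving the task means listing all solutions that combine the assignment of $F$ with one entry from each list.

\begin{lemma}\label{lem:task}
A task whose lists have lengths at most $a$ and $b$ can be solved in time $\tO(\MM(a,d,b)+a\ell)$. Here $d=\max_{p\in B}d_p$, and $\ell\le s$ is the largest $d_p$ of a low vertex $p\in F\cup A$, or $0$ if there is none.
\end{lemma}
\begin{proof}
For each entry of the first list, let $T$ be the image of $F\cup A$, and query Lemma~\ref{lem:residual} with threshold $kd$. A rejected entry belongs to no solution. For each entry of the second list, compute the closed neighborhood $W$ of its image, which has size at most $kd$. Two entries together dominate $G$ if and only if $U(T)\subseteq W$. Find these pairs with Lemma~\ref{lem:contain}, and test each of them for being an isomorphism.
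\end{proof}

Since $\MM(a,d,b)\ge ab$, we can ignore the term $a\ell$ whenever we use a bound $b=\Omega(s)$. The candidates for isolated vertices are restricted as in~\cite{KR}.

\begin{observation}\label{obs:isolated}
Let $\varphi$ be a solution and $F\subsetneq V(P)$. Then $|U(\varphi(F))|\le\sum_{p\notin F}d_p$. If $z\notin F$ is isolated in $P$, then $\varphi(z)\in U(\varphi(F))$.
\end{observation}

We discard partial assignments that violate this size bound without further mention. Whenever a task below draws candidates from $U(\varphi(F))$, we charge it $\Omega(m)$ time anyway, so this set can be computed directly.

\paragraph*{Decomposing the pattern}
We use the decomposition into edges and odd cycles that also underlies~\cite{Alon,DKR}. Let $P^\circ$ be $P$ without its isolated vertices.

\begin{lemma}\label{lem:decomp}
If $\rho(P)\ge0$, then vertex-disjoint edges and odd cycles cover all but at most $\rho(P)$ vertices of $P^\circ$. If $\rho(P)=-1$, then for every $x\in V(P)$ the graph $P^\circ-x$ has a spanning subgraph consisting of vertex-disjoint edges and odd cycles.
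\end{lemma}
\begin{proof}
Let $H=P^\circ$ and $\delta=\rho(P)$ in the first case, and $H=P^\circ-x$ and $\delta=0$ in the second. By Definition~\ref{def:rho}, every independent set $S$ of $H$ has $|S|-|N_H(S)|\le\delta$. The same bound holds for an arbitrary set $Y\subseteq V(H)$. Indeed, $S=Y\setminus N_H(Y)$ is independent, and $N_H(Y)$ contains the disjoint sets $N_H(S)$ and $Y\setminus S$.

By the deficiency version of Hall's theorem, there is an injective map that sends all but at most $\delta$ vertices of $H$ to a neighbor. Its arcs partition $V(H)$ into directed cycles and at most $\delta$ directed paths. Split each even cycle into edges, and each path into edges and at most one uncovered vertex.
\end{proof}

If $\rho(P)=-1$, choose $x$ with maximum $d_x$ and put $X=\{x\}$. Otherwise put $X=\emptyset$. Let $Q=V(P)\setminus X$, and apply Lemma~\ref{lem:decomp}. The uncovered vertices of $P^\circ-X$ are called \emph{spare}. Give each spare vertex the weight $\wt(p)=n\ge s$, and every other vertex of $Q$ the weight $\wt(p)=s$. The weight of a set is the product of the weights of its elements. If $X=\{x\}$, then $X$ has $\bigO(m/n)$ assignments. In both cases,
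\begin{equation}\label{eq:budget}
(\text{number of assignments of }X)\cdot\wt(Q)=\bigO(t_P(n,m)).
\end{equation}
We try all assignments of $X$ and aim for time $\wt(Q)\,m^{o(1)}$ for each. Until the proof of Theorem~\ref{thm:triangle}, the set $X$ is tacitly included in the set $F$ of every task.

We refine the decomposition according to the profile. An odd cycle with a high vertex is split into that vertex and edges. An odd cycle without one is split into a three-vertex path and edges. Finally, each edge with two high endpoints is split into its endpoints. This partitions $Q$ into \emph{pieces} of four kinds. When listing assignments of a piece, we only consider those that map its edges to edges.
\begin{itemize}
\item A \emph{high single} is a high vertex $y$ that forms a piece by itself. It has $\bigO(m/d_y)=\bigO(s)$ assignments.
\item A \emph{plain piece} is a spare vertex, an edge or a three-vertex path, with all vertices low. It has $\bigO(n)$, $\bigO(m)$ or $\bigO(ms)$ assignments, respectively. In each case this is at most a constant times its weight.
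\item A \emph{mixed edge} has a high endpoint $u$, its \emph{head}, and a low endpoint, its \emph{tail}. It has $\bigO(m)$ assignments. Alternatively, we can fix the head in $\bigO(m/d_u)$ ways, which leaves at most $d_u$ candidates for the tail.
\item A \emph{loose vertex} is a low vertex that is isolated in $P$.
\end{itemize}
Let $h$, $\mu$ and $r$ be the numbers of high singles, mixed edges and loose vertices. Let $L$ be the number of low vertices. Then
\begin{equation}\label{eq:count}
|Q|=h+\mu+L\qquad\text{and}\qquad r+\mu\le L.
\end{equation}
The plain pieces, tails and loose vertices partition the low vertices. We call them \emph{units}.

\subsection{Basic Profiles}\label{ssec:basic}
We call the profile \emph{basic} if $h\ge r$ or $L\ge4$. In particular, all profiles of a pattern without isolated vertices are basic.

\begin{lemma}\label{lem:basic1}
If $|Q|\ge5$ and $h\ge r$, all solutions can be listed in time $\wt(Q)\,m^{o(1)}$.
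\end{lemma}
\begin{proof}
Let $y_1,\dots,y_h$ be the high singles, with $d_{y_1}\ge\dots\ge d_{y_h}$, and let $z_1,\dots,z_r$ be the loose vertices. A \emph{couple} is either a mixed edge, or a pair $\{y_i,z_i\}$ with $i\le r$, which has head $y_i$ and tail $z_i$. Choose $A$ by the first rule that applies:
\begin{enumerate}
\item If $r\ge1$, let $A=\{y_r,z_r\}$.
\item If $\mu\ge1$, let $A$ be a mixed edge.
\item If some piece has at least two vertices, let $A$ be such a piece.
\item Let $A$ consist of two pieces.
\end{enumerate}
Let $F$ consist of the heads of all couples other than $A$, and let $B$ be the rest of $Q$. We have $|B|\ge2$. Indeed, if there is a couple, then $|A|=2$ and $B$ contains at least half of the remaining vertices, of which there are at least three. If there is no couple, then $|A|\le3$ and $B=Q\setminus A$.

We form one task for each assignment $\varphi$ of $F$. If $r\ge1$, the largest value $d_p$ outside $F$ is $d_{y_r}$. By Observation~\ref{obs:isolated}, each $z_i$ then has $\bigO(d_{y_r})=\bigO(d_{y_i})$ candidates, namely those in $U(\varphi(F))$. Consequently, $A$ has $\bigO(a_0)$ relevant assignments in all four cases, where $a_0:=\wt(A)\ge s^2$. Also, every tail in $B$ has $\bigO(d_u)$ candidates, where $u$ is its head.

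Let $b_0$ be the product that has a factor $d_u$ for each such tail and a factor $\wt(p)$ for every other $p\in B$. Then $b_0\ge s^2$, and the list for $B$ has length $b=\bigO(b_0)$. Let $d=\max_{p\in B}d_p=\bigO(s^2)$. We claim that
\[ bd=\bigO(b_0s). \]
This is clear if $d\le s$. Otherwise the maximum is attained by a high single. It contributes a factor of at least $s$ to $b_0$, but only $\bigO(m/d)=\bigO(s\cdot s/d)$ to $b$, which proves the claim.

By Lemma~\ref{lem:task} and Lemma~\ref{lem:blocks} with $q=s$, each task takes time $a_0b_0m^{o(1)}$. There are $\bigO(\prod_um/d_u)$ tasks, where $u$ ranges over the heads in $F$. Each couple other than $A$ therefore contributes $(m/d_u)\cdot d_u=\bigO(s^2)$ to the total, which is at most $\wt(Q)\,m^{o(1)}$.
\end{proof}

\begin{lemma}\label{lem:basic2}
If $|Q|\ge5$, $h<r$ and $L\ge4$, all solutions can be listed in time $\wt(Q)\,m^{o(1)}$.
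\end{lemma}
\begin{proof}
We first distribute the units over two sets $A$ and $B$ with at least two vertices each. As units have at most three vertices, this can fail only if there are exactly two units, a path and a single vertex. Since $r>h$, that vertex would be loose and $h=\mu=0$. This would give $|Q|=4$, a contradiction.

Let $F$ consist of all high vertices. Once $F$ is assigned, each loose vertex has $\bigO(s)$ candidates by Observation~\ref{obs:isolated}. Define $a_0$ and $b_0$ for $A$ and $B$ by taking a factor $d_u$ for each tail with head $u$, and the weight for every other vertex. Then $a_0,b_0\ge s^2$, the lists have lengths $\bigO(a_0)$ and $\bigO(b_0)$, and the inner dimension is at most $s$. By Lemma~\ref{lem:blocks}, each task takes time $a_0b_0m^{o(1)}$. The number of tasks is $\bigO(s^h\prod_um/d_u)$, with the product taken over all heads. This is $\bigO(\wt(Q)/(a_0b_0))$.
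\end{proof}

\subsection{Handling the Remaining Isolated Vertices}\label{ssec:isolated}
Suppose now that $|Q|\ge5$ and that the profile is not basic, so $h<r$ and $L\le3$. By~\eqref{eq:count},
\[ 5\le|Q|\le(r-1)+\mu+L\le2L-1\le5. \]
Hence $Q$ consists of two high and three low vertices, and $r+\mu=3$. Every low vertex is thus loose or the tail of a mixed edge. Let $w$ be a low vertex with maximum $d_w$, and put $d:=d_w\le s$. We will list all solutions in time $s^5m^{o(1)}\le\wt(Q)\,m^{o(1)}$. One type of split is used several times.

\begin{lemma}\label{lem:split}
Let $u\in Q$ be high, let $F=\{u\}$, and let $B$ consist of low vertices. Suppose that for each assignment of $u$ we have a task with lists of lengths $\bigO(sd)$ and $\bigO(d_um/d)$. Then all these tasks can be solved in time $s^5m^{o(1)}$.
\end{lemma}
\begin{proof}
Both $a_0=sd$ and $b_0=d_um/d$ are at least $d^2$, and the inner dimension is at most $d$. By Lemma~\ref{lem:blocks} with $q=d$, each task takes time $sd_um^{1+o(1)}$. There are $\bigO(m/d_u)$ tasks.
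\end{proof}

\begin{lemma}\label{lem:otherloose}
If there is a loose vertex $z\ne w$, all solutions can be listed in time $s^5m^{o(1)}$.
\end{lemma}
\begin{proof}
Let $v$ be the third low vertex. If $v$ is a tail, let $u$ be its head. If $v$ is loose, let $u$ be a high vertex of $Q$ with maximum $d_u$. In both cases, assigning $u$ leaves $\bigO(d_u)$ candidates for $v$; in the second case this is Observation~\ref{obs:isolated}.

Let $u'$ be the other high vertex, and take $A=\{u',z\}$ and $B=\{v,w\}$. For each of the $\bigO(s)$ assignments of $u'$, at most $3d$ vertices remain undominated. Lemma~\ref{lem:residual} finds them in time $\tO(d)$, and they are the candidates for $z$. For $w$ we use all $\bigO(m/d)$ vertices of $V_w$. Now apply Lemma~\ref{lem:split}.
\end{proof}

Since $r\ge1$, the only case left is that $w$ is the unique loose vertex.

\begin{lemma}\label{lem:hard}
Suppose that $Q$ consists of two mixed edges $u_1v_1$ and $u_2v_2$ with heads $u_1,u_2$, and a loose vertex $z$ with $d=d_z\ge d_{v_1},d_{v_2}$. Then all solutions can be listed in time $s^5m^{o(1)}$.
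\end{lemma}
\begin{proof}
Assume that $D:=d_{u_1}\ge d_{u_2}$. Let $Y$ be the set of vertices not dominated by the image of $X$. By Observation~\ref{obs:isolated}, we may assume that $|Y|\le5D$. For each of the $\bigO(m)$ pairs $e=(a_1,a_2)\in V_{u_1}\times V_{u_2}$, compute
\[ C_e:=V_z\cap\bigl(Y\setminus N[\{a_1,a_2\}]\bigr). \]
This takes time $\tO(m^2)$ in total. A solution that extends $e$ maps $z$ into $C_e$, and it can exist only if $1\le|C_e|\le3d$. We partition these pairs into $\bigO(\log m)$ groups, each with a number $1\le\sigma\le d$ such that $\sigma\le|C_e|\le3\sigma$ throughout the group. Fix one group, ignore all other pairs, and write
\[ D=s^{1+\lambda},\qquad d=s^{1-\kappa},\qquad\sigma=s^{1-\gamma},\qquad\text{where }\lambda>0\text{ and }0\le\kappa\le\gamma. \]

\medskip\noindent\textbf{Case 1: $\gamma\ge1/10$.}
Take $F=\{u_1\}$, $A=\{u_2,v_2,z\}$ and $B=\{v_1\}$. The lists have lengths $\bigO(m\sigma)=\bigO(s^{2.9})$ and at most $D$, and the inner dimension is at most $s$. Cut the second list into $D/s$ parts. Over all assignments of $u_1$, we obtain $\bigO(s)$ tasks, each of cost $\tO(\MM(s^{2.9},s,s))$. This is within the bound, because
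\[ \omega(1,2.9,1)\le3.9+\tfrac1{11.6}<4. \]

\medskip\noindent\textbf{Case 2: $\gamma<1/10$, and $\gamma\le2\kappa$ or $\lambda\ge2\gamma$.}
The sets $C_e$ have size at least $\sigma$ and lie in the set $V_z$ of size $\bigO(m/d)$. The greedy algorithm thus finds a hitting set of size $\tO(m/(d\sigma))$ for them, in time $\tO(m\sigma)$. For each $e$, choose a \emph{key} $c_e\in C_e$ from the hitting set. In a solution that extends $e$, the key is dominated by the image of $v_1$, $v_2$ or $z$. That image lies in $N[c_e]$, which has size at most $d$. We treat the three possibilities separately.

If it is the image of $v_2$, take $F=\{u_1\}$, $A=\{u_2,v_2\}$ and $B=\{v_1,z\}$. The lists have lengths $\bigO(sd)$ and $\bigO(d_{u_1}m/d)$, so Lemma~\ref{lem:split} applies. If it is the image of $v_1$, exchange the indices $1$ and $2$ in this argument.

Suppose that it is the image of $z$. Use the same partition and fix the image $a_1$ of $u_1$. Sort the $\bigO(m)$ assignments $(a_2,b_2)$ of the edge $u_2v_2$ by the key of $(a_1,a_2)$. Cut them into $\tO(m/(d\sigma))$ lists, each of length at most $d\sigma\le s\sigma$ and with a common key $c$. For such a list, the assignments of $B$ are taken from $N(a_1)\times N[c]$, which has size at most $Dd$. Each task therefore costs
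\[ \tO\bigl(\MM(s\sigma,d,Dd)\bigr)=\tO\bigl(\MM(s^{2-\gamma},s^{1-\kappa},s^{2+\lambda-\kappa})\bigr). \]
We claim that
\begin{equation}\label{eq:thin}
\frac1{2-\gamma}+\frac1{2+\lambda-\kappa}\le\frac1{1-\kappa}.
\end{equation}
If $\gamma\le2\kappa$, both denominators on the left are at least $2(1-\kappa)$. If $\lambda\ge2\gamma$, they are at least $(2-\gamma)(1-\kappa)$ and $(2+2\gamma)(1-\kappa)$, and $\frac1{2-\gamma}+\frac1{2+2\gamma}\le1$ holds for $0\le\gamma\le1/2$. This proves~\eqref{eq:thin}. By Theorem~\ref{thm:mm}, the total time is at most
\[ \frac mD\cdot\frac m{d\sigma}\cdot s\sigma\cdot Dd\cdot m^{o(1)}=s^5m^{o(1)}. \]

\medskip\noindent\textbf{Case 3: $\gamma<1/10$, $\kappa<\gamma/2$ and $\lambda<2\gamma$.}
Apply Lemma~\ref{lem:isolate} to the sets $C_e$. Cut the preimage of each value under each map into \emph{buckets} of size at most $\lceil m/(d\sigma)\rceil=\bigO(s^{\kappa+\gamma})$. Since $|V_z|=\bigO(m/d)$, this gives $\tO(\sigma)$ buckets in total. For every $e$ and every $c\in C_e$, some bucket $Z$ satisfies $Z\cap C_e=\{c\}$.

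For each bucket $Z$, we multiply two $0/1$ matrices $M_1$ and $M_2$. The rows of $M_1$ are the $\bigO(m)$ assignments $(a_1,b_1)$ of $u_1v_1$. The columns of $M_2$ are the $\bigO(m)$ assignments $(a_2,b_2)$ of $u_2v_2$. The inner index ranges over $(c,y)\in Z\times Y$, and we set
\begin{align*}
M_1[(a_1,b_1),(c,y)]=1&\iff c\in Y\setminus N[a_1]\ \text{ and }\ y\notin N[\{a_1,b_1,c\}],\\
M_2[(c,y),(a_2,b_2)]=1&\iff c\notin N[a_2]\ \text{ and }\ y\notin N[\{a_2,b_2\}].
\end{align*}
With $e=(a_1,a_2)$, this gives
\[ (M_1M_2)[(a_1,b_1),(a_2,b_2)]=\sum_{c\in Z\cap C_e}\bigl|Y\setminus N[\{a_1,b_1,a_2,b_2,c\}]\bigr|. \]
We compute all sets $Z\cap C_e$ in time $\tO(m|Z|)$, and inspect only the entries for which this set is a singleton $\{c\}$. Such an entry is zero exactly if $a_1,b_1,a_2,b_2,c$ dominate $Y$. In that event we test whether they complete a solution. Every solution is found for some bucket.

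The inner dimension is $\bigO(s^{1+\xi})$, where $\xi=\lambda+\kappa+\gamma<7\gamma/2$. By Theorem~\ref{thm:mm} and homogeneity,
\[ \omega(2,1+\xi,2)\le3+\xi+\frac1{1+\xi}=4+\frac{\xi^2}{1+\xi}\le4+\frac{49\gamma^2}{4+14\gamma}\le4+\gamma. \]
The last step uses $35\gamma\le4$. Summing over the $\tO(s^{1-\gamma})$ buckets gives time $s^5m^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\ge6$, or if $k=5$ and $\rho(P)\ge0$, then $|Q|\ge5$. Lemmas~\ref{lem:basic1}, \ref{lem:basic2}, \ref{lem:otherloose} and~\ref{lem:hard} then cover all profiles, and~\eqref{eq:budget} bounds the total time by $t_P(n,m)\,m^{o(1)}=t_P(n,m)^{1+o(1)}$.

For $P=K_5$, the set $Q$ induces a $K_4$, so any perfect matching of $Q$ can serve as its decomposition. Match the two vertices with the largest values $d_p$, and match the other two. Then $r=0$ and $\mu\le1$, so the construction in Lemma~\ref{lem:basic1} gives $|A|=|B|=2$. That proof used $|Q|\ge5$ only to obtain $|B|\ge2$, so it applies here as well.
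\end{proof}

\subsection{Small Patterns}\label{ssec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For the first bound, we show that time $\wt(Q)\,s^{\omega-2}m^{o(1)}$ suffices for each assignment of $X$. Note that $|Q|\ge2$.

\emph{There are at least two units.} Proceed as in Lemma~\ref{lem:basic2}, but only require $A$ and $B$ to be nonempty. Then $a_0,b_0\ge s$. Cutting the product into $s\times s$ blocks solves each task in time $a_0b_0s^{\omega-2}m^{o(1)}$.

\emph{The only unit is a three-vertex path.} Let $c$ be its center. Put $c$ and all high vertices into $F$, and put one end of the path into each of $A$ and $B$. For each assignment of the high vertices, the time is
\[ \tO\Bigl(\frac m{d_c}\bigl(\MM(d_c,s,d_c)+d_cs\bigr)\Bigr)\le ms\,d_c^{\omega-2}m^{o(1)}\le s^3\cdot s^{\omega-2}m^{o(1)}. \]

\emph{There is at most one unit, and it is not a three-vertex path.} Then there is a high single $y$. Otherwise $Q$ would be a single edge, so that $k=3$ and $\rho(P)=-1$, which forces $P=K_3$. Choose $y$ with maximum $d_y$ and let $A=\{y\}$. Let $B$ be the unit if there is one, and a second high single otherwise. Put all other vertices into $F$.

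If $B$ is a plain piece or a tail, we again cut the product into $s\times s$ blocks. Otherwise $B=\{p\}$, where $p$ is loose or a high single, and $d_p\le d_y$. The first list has length $a=\bigO(m/d_y)$, and the second has length $b=\bigO(m/d_p)$. We also have $b=\bigO(d_y)$: for loose $p$ this is Observation~\ref{obs:isolated}, and for high $p$ it follows from $b=\bigO(s)$. Hence $ab$, $ad_p$, $bd_p$ and $as$ are all $\bigO(m)$. By the second part of Lemma~\ref{lem:blocks}, each task takes time $s^2\cdot s^{\omega-2}m^{o(1)}$, as required.

\medskip
For the second bound, we may assume that $|Q|=4$ by Theorem~\ref{thm:main}. Suppose that the inner dimension of a task is at most $s$, that its lists have lengths $\bigO(a_0)$ and $\bigO(b_0)$ with $a_0,b_0\ge s$, and that $\max\{a_0,b_0\}\ge s^2$. Since $\omega(1,2,1)\le25/8$, the task takes time $a_0b_0s^{1/8}m^{o(1)}$, which is the claimed overhead.

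If $L\le2$, then~\eqref{eq:count} gives $h\ge r$. The construction in Lemma~\ref{lem:basic1} has $|A|=2$. Either $|B|=2$ and there is no overhead, or $B$ is a single tail and the tasks have the above form. If $L\ge3$ and there are at least two units, the first construction of the present proof has this form. In the remaining case, $Q$ consists of a high single and a three-vertex path, and we take them as $A$ and $B$.
\end{proof}

For the triangle, we do not fix the vertex of largest degree in advance.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Write $m/n=m^\eta$, so that $0\le\eta\le1/2$, and put $\delta=(1+\eta)/3$. Name the pattern vertices so that $d_w\ge d_u\ge d_v$. The vertex $w$ is high and has $\bigO(m^\eta)$ assignments. The preprocessing takes time $\tO(m^{1+\eta})$.

If $d_v\le m^\delta$, take $F=\{u\}$, $A=\{w\}$ and $B=\{v\}$, where $v$ ranges over the neighbors of the image of $u$. Put $m^x=\min\{d_u,m^\delta\}\ge d_v$, and cut the second list into parts of length $\bigO(m^x)$. The terms $a\ell$ of Lemma~\ref{lem:task} sum to $\bigO(m^{1+\eta})$ when the undominated sets are computed once per assignment of $u$. The products take time $m^{f(x)+o(1)}$ in total, where
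\[ f(x)=1-x+\omega(\eta,x,x),\qquad0\le x\le\delta. \]

If $d_v>m^\delta$, take $F=\emptyset$, $A=\{w,u\}$ and $B=\{v\}$. The lists have lengths $\bigO(m^{1+\eta}/d_u)$ and $\bigO(m/d_v)$, so again $a\ell=\bigO(m^{1+\eta})$. Writing $d_v=\Theta(m^x)$, the product takes time $m^{g(x)+o(1)}$, where
\[ g(x)=\omega(1+\eta-x,\,x,\,1-x),\qquad\delta\le x\le1. \]

Both functions are convex, and $f(0)=g(1)=1+\eta\le f(\delta)$. The overall exponent is therefore at most $\max\{f(\delta),g(\delta)\}$. Since $\delta$ is affine in $\eta$, this maximum is a convex function of $\eta$. At $\eta=0$ we have
\[ f(\delta)=\tfrac23+\omega(0,\tfrac13,\tfrac13)=\tfrac43,\qquad g(\delta)=\omega(\tfrac23,\tfrac13,\tfrac23)=\tfrac43. \]
At $\eta=1/2$ we have $f(\delta)=(\omega+1)/2$ and $g(\delta)=\omega(1,\frac12,\frac12)\le(\omega+1)/2$. Linear interpolation bounds the exponent by $4/3+(\omega-5/3)\eta$.
\end{proof}

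\section{Conditional lower bounds}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower} and explain the obstacle at four vertices. We first express a batch of set disjointness queries by dominating triangles.

\begin{lemma}\label{lem:gadget}
Let $(S_a)_{a\in I}$ and $(T_b)_{b\in J}$ be subsets of a universe $\Omega$, let $R\subseteq I\times J$ be nonempty, and let $M=|R|+(|I|+|J|)(|\Omega|+1)$. In time $\bigO(M)$ we can construct a graph with $n=\Theta(M)$ vertices and at most $2n$ edges whose dominating triangles are in bijection with the pairs $(a,b)\in R$ that satisfy $S_a\cap T_b=\emptyset$.
\end{lemma}
\begin{proof}
Take disjoint copies of $I$, $J$ and $\Omega$, and a vertex $w$ with $M$ pendant neighbors. Join $w$ to all of $I\cup J$, and join $a$ to $b$ for each $(a,b)\in R$. Join each $a\in I$ to $\Omega\setminus S_a$ and each $b\in J$ to $\Omega\setminus T_b$. There are at most $2M$ edges.

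A pendant vertex lies in no triangle, so every dominating triangle contains $w$. The triangles through $w$ are the sets $\{w,a,b\}$ with $(a,b)\in R$. Such a triangle leaves exactly $S_a\cap T_b$ undominated.
\end{proof}

The construction is small only if the universe is small. As in other reductions to set disjointness (e.g.~\cite{KPP}), we shrink the universe by hashing. A second count then removes the false positives.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H$ be a graph with $m$ edges and no isolated vertices. Order its vertices by nondecreasing degree, and let $N^+(v)$ be the set of neighbors that come after $v$. Then $|N^+(v)|\le\min\{\deg(v),\sqrt{2m}\}$. The graph has a triangle if and only if some edge $(a,b)$, with $a$ before $b$, satisfies $N^+(a)\cap N^+(b)\ne\emptyset$.

For each power of two $d$, let $R_d$ be the set of these edges with $d/2<\deg(a)\le d$. They have only $\bigO(m/d)$ distinct endpoints. If $d\le m^{1/4}$, we check all edges of $R_d$ directly, in time $\tO(m^{5/4})$. Otherwise we put $t=\lceil m^{1/4}\rceil$ and proceed as follows.
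\begin{enumerate}
\item Give each vertex $x$ a color $\chi(x)\in\{1,\dots,t\}$ and a cell $g(x)\in\{1,\dots,16d\}$, independently and uniformly at random. An \emph{$i$-collision} of $(a,b)\in R_d$ is a pair $(x,x')\in N^+(a)\times N^+(b)$ with $\chi(x)=\chi(x')=i$ and $g(x)=g(x')$. It is \emph{false} if $x\ne x'$.
\item For each color $i$, compute the number $p_i$ of edges in $R_d$ without an $i$-collision. For this, apply Lemma~\ref{lem:gadget} to
\[ S_a=\{g(x):x\in N^+(a),\ \chi(x)=i\},\qquad T_b=\{g(x):x\in N^+(b),\ \chi(x)=i\}. \]
\item For each color $i$, compute the number $q_i$ of edges in $R_d$ without a false $i$-collision. Let $x_j$ be the $j$-th bit of the name of $x$, and let $j$ range over all bit positions. Apply Lemma~\ref{lem:gadget} to
\begin{align*}
S_a&=\{(g(x),j,x_j):x\in N^+(a),\ \chi(x)=i\},\\
T_b&=\{(g(x),j,1-x_j):x\in N^+(b),\ \chi(x)=i\}.
\end{align*}
\item Report a triangle if $q_i>p_i$ for some $i$.
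\end{enumerate}
The universes have size $\bigO(d\log m)$, so every constructed graph has size $\bigO(m\log m)$. The total time is $\tO(tm^c)=\tO(m^{c+1/4})$. If the counting algorithm is randomized, we take the majority of $\bigO(\log m)$ runs for each count.

We have $q_i>p_i$ exactly if some edge has an $i$-collision but no false one. The endpoints of such an edge have a common neighbor, so a reported triangle exists. Conversely, suppose that $(a,b)\in R_d$ and $v\in N^+(a)\cap N^+(b)$, and condition on $\chi(v)=i$. Then $(v,v)$ is an $i$-collision of $(a,b)$. Counting separately the pairs that avoid $v$ and those that contain it, the expected number of false $i$-collisions of this edge is at most
\[ \frac{d\sqrt{2m}}{16d\,t^2}+\frac{2\sqrt{2m}}{16d\,t}\le\frac{3\sqrt2}{16}<\frac13. \]
Here we used $d,t\ge m^{1/4}$. Hence a triangle is reported with probability at least $2/3$.
\end{proof}

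A similar construction shows what an extension of Theorem~\ref{thm:main} to all four-vertex patterns would entail.

\begin{proposition}\label{prop:barrier}
If Dominating $K_4$-Pattern can be solved in time $t_{K_4}(n,m)^{1+o(1)}$, then $3$-Dominating Set in $N$-vertex graphs can be solved in time $N^{3+o(1)}$.
\end{proposition}
\begin{proof}
Given a graph $H$ on $N$ vertices, take four copies $V_1,V_2,V_3,\Omega$ of $V(H)$. Form the complete tripartite graph on $V_1,V_2,V_3$, and join each $v\in V_i$ to the copy of $N_H[v]$ in $\Omega$. Add a vertex $w$ that is adjacent to $V_1\cup V_2\cup V_3$ and to $N^2$ pendant vertices. A dominating $K_4$ consists of $w$ and one vertex from each $V_i$, so it exists if and only if $H$ has a dominating set of size at most three. The new graph has $n,m=\Theta(N^2)$, and thus $t_{K_4}(n,m)=m^{5/2}/n=\Theta(N^3)$.
\end{proof}

\section{Extension to pattern sets}\label{sec:sets}
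Let $\mathcal Q$ be a nonempty set of $k$-vertex patterns. In Dominating $\mathcal Q$-Pattern, the dominating set may induce any member of $\mathcal Q$. Examples are connected dominating sets of size $k$ and dominating copies of $P$ that need not be induced. As shown in~\cite{DKR}, the lower bound of Theorem~\ref{thm:dkr} for each $P\in\mathcal Q$ carries over to this problem. Applying Theorem~\ref{thm:main} to every member of $\mathcal Q$ gives the matching algorithm.

\begin{corollary}
Let $k\ge6$ and $t_{\mathcal Q}(n,m)=\max_{P\in\mathcal Q}t_P(n,m)$. A deterministic algorithm lists all dominating $\mathcal Q$-patterns in time $t_{\mathcal Q}(n,m)^{1+o(1)}$. Under $k$-OVH, no algorithm detects one in time $\bigO(t_{\mathcal Q}(n,m)^{1-\varepsilon})$ for any $\varepsilon>0$.
\end{corollary}

\end{document}
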